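\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \bo{\mathbb{O}}
\newcommand \bk{\mathbb{K}}
\newcommand \z{\mathfrak z}
\newcommand \vg{\mathfrak v}
\newcommand \sg{\mathfrak s}
\newcommand \so{\mathfrak{so}}
\newcommand \cJ{\mathcal J}
\newcommand \cH{\mathcal H}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Div{\operatorname{div}}
\newcommand \Spin{\mathrm{Spin}}
\newcommand \SP{\mathrm{Sp}}
\newcommand \const{\mathrm{const}}
\renewcommand \Im{\operatorname{Im}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem*{theorem*}{Theorem}
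\newtheorem{lemma}{Lemma}

\begin{document}

\title{D'Atri sphere bundles over Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold is a D'Atri space if its local geodesic symmetries preserve volume. The irreducible examples found so far are geodesic orbit spaces, $2$-step nilmanifolds or Damek--Ricci spaces. We show that this list is not complete. Every Clifford module defines a sphere bundle with a connection over a Damek--Ricci space, and we determine exactly which of the resulting connection metrics are D'Atri. This gives new homogeneous examples with fibre $S^{4k-1}$ when the center is $3$-dimensional, and with fibre $S^7$ when it is $7$-dimensional. The smallest has dimension $11$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A Riemannian manifold is called a \emph{D'Atri space} if each local geodesic symmetry $\exp_o v \mapsto \exp_o(-v)$ preserves the Riemannian measure \cite{DN}. It is called a \emph{geodesic orbit} space, or GO space, if each of its geodesics is an orbit of a one-parameter group of isometries. All GO spaces are D'Atri \cite{KV}. This covers the naturally reductive and the weakly symmetric spaces. There are two further sources of examples. One consists of $2$-step nilmanifolds, notably the groups of Heisenberg type \cite{Ka}. The other consists of harmonic spaces, where the non-symmetric examples are the Damek--Ricci spaces \cite{DR}. We refer to \cite{KPV, BTV} for surveys.

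The classification of D'Atri spaces is open even in the homogeneous case. To our knowledge, every irreducible example in the literature is locally a GO space, a $2$-step nilmanifold or a Damek--Ricci space, and the classification results proved so far have all confirmed this list. They cover homogeneous spaces of dimension four \cite{AK}, homogeneous spaces of nonpositive curvature \cite{He1, He2}, and solvmanifolds of Iwasawa type and algebraic rank one \cite{Dr}; see also \cite[Section~4.2]{KPP}. For the related class of $\mathfrak C_0$-spaces, the lack of further examples is pointed out in \cite{Je}. The purpose of this paper is to decide whether the list is complete. We show that it is not.

\smallskip

The examples come from the following construction. Let $\z$ be a Euclidean space of dimension $m \ge 1$. A \emph{Clifford module} over $\z$ is a Euclidean space $\vg$ with a linear map $Z \mapsto J_Z \in \so(\vg)$ such that $J_Z^2=-|Z|^2$. Define $[\cdot,\cdot]\colon \vg \times \vg \to \z$ by $\<[X,Y],Z\>=\<J_ZX,Y\>$. The \emph{Damek--Ricci space} of $\vg$ is $S=\br \times \vg \times \z$, with coordinates $(r,X,Z)$ and metric
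\begin{equation*}
  g_S=dr^2+e^{-r}|dX|^2+|\theta|^2, \qquad \theta=e^{-r}\big(dZ-\tfrac12[X,dX]\big).
\end{equation*}
It is a solvable Lie group, on which $g_S$ and the $\z$-valued form $\theta$ are left-invariant.

Now take a second Clifford module $W$ over the same space $\z$, with operators $E_Z$ and unit sphere $\Sigma$. For $\ve>0$, let $M(\vg,W,\ve)$ be the manifold $S \times \Sigma$ with the metric
\begin{equation}\label{eq:metric}
  g=g_S+\ve\,\big|dx+\tfrac12E_\theta\, x\big|^2, \qquad x \in \Sigma.
\end{equation}
The projection to $S$ is a Riemannian submersion whose fibres are totally geodesic round spheres. For $\vg=0$ the base is a real hyperbolic space and \eqref{eq:metric} is the usual metric on a bundle of unit spinors. For $m=3$ there are two types of irreducible Clifford modules, and a module is \emph{isotypic} if only one type occurs in it.

\begin{theorem*}
Let $\vg$ and $W$ be nonzero Clifford modules over $\z$, and let $\ve>0$. Then $M=M(\vg,W,\ve)$ is a D'Atri space if and only if one of the following holds:
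\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:1} $\dim \z=1$.
  \item \label{it:3} $\dim \z=3$ and $W$ is isotypic.
  \item \label{it:7} $\dim \z=7$ and $\dim W=8$.
\end{enumerate}
In each of these cases $M$ is homogeneous.

Suppose that \eqref{it:7} holds, or that \eqref{it:3} holds and $\vg$ has a nonzero submodule of the same type as $W$. Then $M$ is simply connected and irreducible, and it has no quotient of finite volume. It is not locally isometric to a GO space, to a nilmanifold or to a harmonic space.
\end{theorem*}

Notice that the D'Atri property puts no restriction on $\vg$ or $\ve$. Every Damek--Ricci space with $\dim\z=3$ or $7$ is therefore the base of a new example. This includes the quaternionic hyperbolic spaces and the Cayley hyperbolic plane. The smallest examples are an $S^3$-bundle over $\bh H^2$, of dimension $11$, and in case~\eqref{it:7} an $S^7$-bundle over $\bo H^2$, of dimension $23$. All the new spaces have conjugate points, so there is no conflict with the results quoted above. Since they are homogeneous, they do not decide whether every D'Atri space is locally homogeneous \cite{KPV}.

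The proof identifies $M$ with a family of quadrics in which the geodesics are explicit. In this description the Clifford structure of $\vg$ enters the exponential map only through a rotation, which does not affect volume. In Section~\ref{s:app} we write down the volume density and compare the examples with known spaces.

\section{Preliminaries}
\label{s:prel}

Let $\omega_o(v)$ be the absolute value of the Jacobian determinant of $\exp_o$ at $v$. A manifold is D'Atri exactly when $\omega_o(-v)=\omega_o(v)$ for all points $o$ and all small $v$. The cubic term of this identity says that
\begin{equation}\label{eq:L3}
  \Ric(\gamma',\gamma') \text{ is constant along every geodesic } \gamma,
\end{equation}
see \cite{DN, KPV}.

A Clifford module $W$ satisfies the \emph{$J^2$-condition} if $E_ZE_{Z'}x \in E_\z x$ for all $x \in W$ and all orthogonal $Z,Z' \in \z$. We will use the classification of such modules.

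\begin{theorema}[{\cite[Theorem~1.1]{CDKR1}}] \label{tha:J2}
A nonzero Clifford module over $\z$ satisfies the $J^2$-condition if and only if $\dim\z=1$, or $\dim \z=3$ and the module is isotypic, or $\dim\z=7$ and the module has dimension $8$.
\end{theorema}

Thus the three cases of the Theorem are those in which $W$ satisfies the $J^2$-condition.

\smallskip

Put $n=\dim\vg$ and $N=1+m+n=\dim S$. The Lie algebra of $S$ is the orthogonal sum $\sg=\br H \oplus \z \oplus \vg$, where $H=\partial_r$, $[H,Z]=Z$ for $Z \in \z$, and $[H,Y]=\frac12Y$ for $Y \in \vg$. The metric $g_S$ is Einstein with constant $-(m+\frac n4)$ \cite[Chapter~4]{BTV}. We identify each horizontal space of $M \to S$ with $\sg$. Let $Z_1,\dots,Z_m$ be an orthonormal basis of $\z$, and write $E_i=E_{Z_i}$.

A covector on $M$ is written $(\tau,P,\la,p)$, with components dual to $(r,X,Z,x)$ and $p \in x^\perp \subset W$. Define
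\begin{equation*}
  \Pi=P+\tfrac12J_\la X, \qquad \mu=\sum\nolimits_i \mu_iZ_i, \qquad \mu_i=\<p,E_ix\>, \qquad \mu_{ij}=\<p,E_iE_jx\> \;\; (i \ne j).
\end{equation*}
The corresponding tangent vector has vertical part $p/\ve$ and horizontal part
\begin{equation*}
  V=\tau H+(e^r\la-\tfrac12\mu)+e^{r/2}\Pi \in \sg.
\end{equation*}
The Hamiltonian $\cH$ of the geodesic flow is given by $2\cH=|V|^2+|p|^2/\ve$, that is,
\begin{equation}\label{eq:ham}
  2\cH=\tau^2+e^{2r}|\la|^2+e^r\big(|\Pi|^2-\<\la,\mu\>\big)+\tfrac14|\mu|^2+\tfrac1\ve|p|^2.
\end{equation}
The $\mu_i$ are momenta of Killing fields of $\Sigma$, so they Poisson commute with $|p|^2$. Hence $|p|$ and $|V|$ are constant along geodesics.

Let $F$ be the curvature of the connection $d+\frac12E_\theta$. We have $d\theta(H,Z)=-Z$ and $d\theta(Y,Y')=-[Y,Y']$, and the other components of $d\theta$ vanish. So, for $Z,Z' \in \z$ and $Y,Y' \in \vg$,
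\begin{equation}\label{eq:F}
  F(H,Z)=-\tfrac12E_Z, \qquad F(Z,Z')=\tfrac14[E_Z,E_{Z'}], \qquad F(Y,Y')=-\tfrac12E_{[Y,Y']},
\end{equation}
and $F(\br H \oplus \z,\vg)=0$. For $V=\tau H+Z$ let $T_V=\tau+E_Z$, which is $|V|$ times an orthogonal operator. The first two formulas in \eqref{eq:F} then combine to
\begin{equation}\label{eq:FT}
  F(V,V')=-\tfrac12\big(T_V^{\,t}\,T_{V'}-\<V,V'\>\big), \qquad V,V' \in \br H \oplus \z.
\end{equation}
The O'Neill tensor of the submersion at $x \in \Sigma$ is $A_VV'=\frac12F(V,V')x$, up to a sign which will play no role.

\begin{lemma}\label{l:ric}
The Ricci tensor of $M$, viewed as a quadratic form on covectors, is
\begin{multline*}
  \Ric=-\Big(m+\frac n4+\frac{\ve m}8\Big)|V|^2+\frac{\dim W-2}{\ve^2}\,|p|^2 \\
  +\frac18\Big(|\mu|^2+\sum\nolimits_{i<j}\mu_{ij}^2\Big)+\frac n{16}|\mu|^2 .
\end{multline*}
\end{lemma}

\begin{proof}
We apply O'Neill's formulas for a submersion with totally geodesic fibres \cite[9.36]{Be}. Let $e_a$ be an orthonormal basis of $\sg$ adapted to its decomposition. The horizontal Ricci curvature is that of $S$ minus $\frac\ve2\sum_a|F(V,e_a)x|^2$. By \eqref{eq:F} and \eqref{eq:FT} this sum equals $\frac m4|V|^2$. The vertical Ricci curvature is that of the fibre plus $\frac14\sum_{a,b}\<F(e_a,e_b)x,p\>^2$. By \eqref{eq:F}, this is the second line of the formula.

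The mixed Ricci curvature is a multiple of $\<(\Div F)(V)x,p\>$, where the divergence is taken with respect to the connection. Since $F$ is left-invariant and $\sum_a\nabla_{e_a}e_a=(m+\frac n2)H$, for $V \in \sg$ we have
\begin{multline*}
  (\Div F)(V)=-(m+\tfrac n2)F(H,V)-\sum\nolimits_{a<b}dV^\flat(e_a,e_b)F(e_a,e_b) \\
  +\tfrac12\sum\nolimits_i[E_i,F(Z_i,V)].
\end{multline*}
All three terms vanish when $V=H$ or $V \in \vg$. For $V=Z \in \z$ they are $\frac12(m+\frac n2)E_Z$, $-\frac12(1+\frac n2)E_Z$ and $-\frac12(m-1)E_Z$, which add up to zero.
\end{proof}

\section{The listed bundles are D'Atri}
\label{s:datri}

In this section we assume that one of \eqref{it:1}, \eqref{it:3}, \eqref{it:7} holds. We can then identify $\z$ with $\Im\bk$ and $W$ with $\bk^k$, where $\bk=\bc,\bh$ or $\bo$, and $k=1$ if $\bk=\bo$, in such a way that $E_Z$ is left multiplication by $Z$. We also identify $\br H \oplus \z$ with $\bk$. The subspaces $L=\bk x$, $x \in \Sigma$, will be called \emph{lines}. They are submodules of $W$, and they cut out the Hopf fibration of $\Sigma$. Notice that $|\mu|$ is the length of the projection of $p$ to $\bk x$.

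\smallskip

We first check that $M$ is homogeneous. The group $S$ acts isometrically by left translations. Moreover, the map $(r,X,Z,x) \mapsto (r,g_1X,\phi Z,g_2x)$ is an isometry whenever $\phi,g_1,g_2$ are orthogonal and satisfy
\begin{equation*}
  g_1J_Zg_1^{-1}=J_{\phi Z}, \qquad g_2E_Zg_2^{-1}=E_{\phi Z}.
\end{equation*}
For $\bk=\bc$ or $\bh$, the $\bk$-linear isometries $g_2$, with $\phi$ and $g_1$ trivial, are already transitive on $\Sigma$. For $\bk=\bo$, the group $\Spin(7)$ acts in this way on $\z$, $\vg$ and $W$, and it is transitive on $\Sigma=S^7$. It therefore suffices to study $\omega=\omega_o$ at the point $o=(0,0,0,x_0)$, where $x_0=(1,0,\dots,0)$.

\smallskip

We use coordinates modelled on the passage from the Siegel domain to the hyperboloid for hyperbolic spaces; compare \cite{CDKR2}. For a point $(r,X,Z,x)$ put
\begin{equation}\label{eq:coord}
\begin{gathered}
  b=e^{-r/2}x, \qquad a=\big(e^r+\tfrac14|X|^2+Z\big)\,b, \\
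  \xi=\tfrac12(a+b), \qquad \eta=\tfrac12(a-b), \qquad \zeta=\tfrac12e^{-r/2}X.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:vol}
The map \eqref{eq:coord} is a diffeomorphism from $M$ onto
\begin{equation*}
  Q=\{(\xi,\eta,\zeta) \in W \times W \times \vg \mid \eta \in \bk\xi, \; |\xi|^2-|\eta|^2-|\zeta|^2=1\}.
\end{equation*}
Where $(\eta,\zeta) \ne 0$, let $w$ be the unit vector of $\bk\xi \oplus \vg$ in the direction of $(\eta,\zeta)$. Then the Riemannian measure of $M$ is
\begin{equation}\label{eq:vol}
  \const \cdot (|\xi|^2-1)^{N/2-1}\,|\xi|^{m+1-\dim W}\,d\xi\,dw,
\end{equation}
where $d\xi$ is the Lebesgue measure on $W$ and $dw$ is the round measure.
\end{lemma}

\begin{proof}
We have $|\xi|^2-|\eta|^2=\<a,b\>=1+|\zeta|^2$, so the image lies in $Q$. Conversely, at a point of $Q$ the vector $b=\xi-\eta$ is nonzero and determines $r$ and $x$. Then $\zeta$ determines $X$. Finally $a=(\rho+Z)b$ for unique $\rho \in \br$ and $Z \in \z$, and the equation of $Q$ gives $\rho=e^r+\frac14|X|^2$.

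By \eqref{eq:metric}, the Riemannian measure is a constant times $|b|^{2m+n}\,dr\,dX\,dZ\,dx$. Write the round measure on $\Sigma$ as $dx=dL\,dx_L$, where $dL$ is the measure on the space of lines and $dx_L$ is the round measure on $\Sigma \cap L$. Fix $L$ and let $\rho$ vary freely, so that $(\rho,Z,r,x,X)$ are coordinates on an open subset of $L \oplus L \oplus \vg$. Up to constant factors, the Lebesgue measure there is
\begin{equation*}
  |b|^{m+1}d\rho\,dZ \cdot |b|^{m+1}dr\,dx_L \cdot |b|^ndX=|b|^{2m+n}\,d\varphi\,dr\,dX\,dZ\,dx_L,
\end{equation*}
where $\varphi=|\xi|^2-|\eta|^2-|\zeta|^2=|b|^2(\rho-\frac14|X|^2)$. In polar coordinates $(\eta,\zeta)=Rw$, the same measure is a constant times $R^{N-2}\,d\varphi\,d_L\xi\,dw$, where $d_L\xi$ is the Lebesgue measure on $L$. On $Q$ we have $R^2=|\xi|^2-1$. Since $d\xi=|\xi|^{\dim W-m-1}dL\,d_L\xi$, we obtain \eqref{eq:vol}.
\end{proof}

Now let $\gamma$ be the geodesic starting at $o$ with covector $(\tau,P,\la,p)$. For the rest of this section, $\tau,P,\la,p,\mu$ and $V=(\tau+\la-\frac12\mu,\,P) \in \bk \oplus \vg$ denote initial values. Put
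\begin{equation*}
  c=|V|^2-\tfrac14|\mu|^2, \qquad C(t)=\cosh\frac{\sqrt c\,t}2, \qquad \sigma(t)=\frac1{\sqrt c}\sinh\frac{\sqrt c\,t}2 .
\end{equation*}
Both $C$ and $\sigma$ are entire functions of $c$, and they solve the equation $f''=\frac c4f$. Further, let
\begin{equation*}
  s(t)=\int_0^te^{r(u)}du, \qquad y(t)=e^{t\mu/4}\exp^\Sigma_{x_0}(tp/\ve) \in \Sigma,
\end{equation*}
where $\exp^\Sigma$ is the exponential map of the unit sphere.

\begin{lemma}\label{l:geod}
In the coordinates \eqref{eq:coord}, the geodesic $\gamma$ is given by
\begin{equation}\label{eq:geod}
  \xi=\big(C-\tfrac12\sigma\mu\big)\,y, \qquad \eta=\sigma\big(\tau+\la-\tfrac12\mu\big)\,y, \qquad \zeta=\sigma\,e^{sJ_\la/2}P.
\end{equation}
The function $s(t)$ depends on the initial data only through $\tau,\la,\mu$ and $|P|$.
\end{lemma}

\begin{proof}
When $\bk=\bo$, all the octonions below lie in the subalgebra generated by $\la$ and $\mu$, which is associative. So we may omit brackets.

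By \eqref{eq:ham}, $\la$ is constant, $X'=e^r\Pi$ and $\Pi'=e^rJ_\la\Pi$. Hence
\begin{equation}\label{eq:X}
  \Pi=e^{sJ_\la}P, \qquad X=\int_0^se^{uJ_\la}P\,du=\frac{2\sin(s|\la|/2)}{|\la|}\,e^{sJ_\la/2}P.
\end{equation}

Next consider the fibre. For $Z \in \z$, the flow of the function $\<Z,\mu\>$ on $T^*\Sigma$ is multiplication by $e^{uZ}$. It preserves every line and its orthogonal complement, so it preserves $|\mu|$ as well as $|p|$. It follows that $\<\la,\mu\>$, $|\mu|^2$ and $|p|^2$ Poisson commute, and that $\mu$ is constant along the flows of the last two functions. In particular, the flow of $\frac12|\mu|^2$ is multiplication by $e^{u\mu}$. By \eqref{eq:ham}, the motion in $T^*\Sigma$ is the composition of the flows of $\<\la,\mu\>$, $\frac12|\mu|^2$ and $\frac12|p|^2$ for the times $-s/2$, $t/4$ and $t/\ve$. As $\mu=\sum_jp_j\bar x_j$ on $T^*\Sigma$, we get
\begin{equation}\label{eq:x}
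  x(t)=e^{-s\la/2}y(t), \qquad \mu(t)=e^{-s\la/2}\,\mu\,e^{s\la/2}.
\end{equation}

With the constant $h=|P|^2-\<\la,\mu\>$, the remaining equations are
\begin{equation}\label{eq:rZ}
  r''=-e^{2r}|\la|^2-\tfrac12e^rh, \qquad Z'=e^{2r}\la+\tfrac12e^r\big([X,\Pi]-\mu(t)\big).
\end{equation}
The first one, with $r(0)=0$ and $r'(0)=\tau$, proves the claim about $s$. It has the integral
\begin{equation}\label{eq:energy}
  r'^{\,2}+e^{2r}|\la|^2+e^rh=c.
\end{equation}

Let $\beta=e^{-r/2}e^{-s\la/2} \in \bk$, so that $b=\beta y$ by \eqref{eq:x}. Then $\beta'=-\frac12(r'+e^r\la)\beta$, and by \eqref{eq:rZ} and \eqref{eq:energy},
\begin{equation*}
  \beta''=\big(-\tfrac12r''+\tfrac14r'^{\,2}-\tfrac14e^{2r}|\la|^2\big)\beta=\tfrac c4\,\beta.
\end{equation*}
Therefore
\begin{equation}\label{eq:beta}
  \beta=C-\sigma(\tau+\la).
\end{equation}
The imaginary part of \eqref{eq:beta} gives $e^{-r/2}\sin(s|\la|/2)/|\la|=\sigma$. Together with \eqref{eq:X}, this proves the formula for $\zeta$.

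It remains to find $a$. By \eqref{eq:rZ}, we have $(e^r+\frac14|X|^2+Z)'=e^rG$, where
\begin{equation*}
  G=(r'+e^r\la)+\tfrac12\big(\<X,\Pi\>+[X,\Pi]\big)-\tfrac12\mu(t).
\end{equation*}
Since $[Y,J_\la Y]=|Y|^2\la$ for $Y \in \vg$, formula \eqref{eq:X} gives
\begin{equation*}
  \<X,\Pi\>+[X,\Pi]=|P|^2\int_0^se^{u\la}du.
\end{equation*}
Use $s$ as the parameter. Then each of the three summands of $G$ satisfies an equation $df/ds=f\la+\const$. The constants are $-\frac12h$, $\frac12|P|^2$ and $-\frac12\<\la,\mu\>$, and their sum is zero. So $dG/ds=G\la$, and
\begin{equation*}
  e^rG=e^r\big(\tau+\la-\tfrac12\mu\big)e^{s\la}=\big(\tau+\la-\tfrac12\mu\big)\beta^{-2}.
\end{equation*}
On the other hand, let $\alpha=C+\sigma(\tau+\la-\mu)$. The expression $\alpha'\beta-\alpha\beta'$ is constant, and its value at $t=0$ is $\tau+\la-\frac12\mu$. As $\beta$ commutes with $\beta'$, we obtain
\begin{equation*}
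  (\alpha\beta^{-1})'=(\alpha'\beta-\alpha\beta')\beta^{-2}=e^rG.
\end{equation*}
Comparing the values at $t=0$, we find $e^r+\frac14|X|^2+Z=\alpha\beta^{-1}$. Thus $a=\alpha y$ and $b=\beta y$, which gives the formulas for $\xi$ and $\eta$.
\end{proof}

We can now compute the Jacobian of $\exp_o$. Set $t=1$ and use $(V,p)$ as linear coordinates on $T_oM$. We take $(V,p)$ small, so that $\sigma>0$, and we assume that $V \ne 0$. By \eqref{eq:geod},
\begin{equation*}
  \xi=\Xi(|V|^2,p), \qquad \text{where } \; \Xi\colon \br \times x_0^\perp \to W, \quad \Xi=\big(C-\tfrac12\sigma\mu\big)\,y.
\end{equation*}
Write $V=(V_0,P) \in \bk \oplus \vg$. For fixed $|V|$ and $p$, the direction of $(\eta,\zeta)$ is
\begin{equation*}
  w=|V|^{-1}\big(V_0\,y,\; e^{sJ_\la/2}P\big).
\end{equation*}
The map $V_0 \mapsto V_0y$ is an isometry from $\bk$ onto $\bk\xi$. By Lemma~\ref{l:geod}, the orthogonal operator $e^{sJ_\la/2}$ is constant on each sphere on which $V_0$ and $|P|$ are fixed. By Fubini's theorem, the map $\hat V=V/|V| \mapsto w$ preserves the round measures.

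The Lebesgue measure on $T_oM$ is a constant times $|V|^{N-2}\,d(|V|^2)\,dp\,d\hat V$, and $|\xi|^2-1=\sigma^2|V|^2$. So Lemma~\ref{l:vol} gives
\begin{equation}\label{eq:omega}
  \omega(V,p)=\const \cdot \sigma^{N-2}\,|\Xi|^{m+1-\dim W}\,|\det d\,\Xi|,
\end{equation}
with the right-hand side evaluated at $(|V|^2,p)$. By continuity, this also holds for $V=0$.

The map $\Xi$ is equivariant under the automorphisms of $\bk$, acting on each coordinate of $W$. If $k>1$, it is also equivariant under the $\bk$-linear isometries of $W$ which fix $x_0$. Together these orthogonal maps act transitively on the vectors $p=(\mu,p_2,\dots,p_k)$ with given $|\mu|$ and $|p|$. By \eqref{eq:omega}, the function $\omega$ depends only on $|V|$, $|\mu|$ and $|p|$. In particular it is even, and so $M$ is a D'Atri space.

\section{Proof of the Theorem}
\label{s:proof}

We first show that no other module $W$ gives a D'Atri space. Suppose that $M$ is D'Atri. There is nothing to prove for $m=1$, so let $m \ge 2$. Take any orthonormal basis $Z_i$ of $\z$, any point of $M$ and any $p \in x^\perp$. Choose $\la$ so that $e^r\la-\frac12\mu=Z_1$ at $t=0$. By \eqref{eq:ham}, at this moment $(x,p)$ moves by the sum of two vector fields on $T^*\Sigma$. The first is a multiple of the geodesic spray of $\Sigma$, which preserves all $\mu_i$ and $\mu_{ij}$. The second is $(x,p) \mapsto -\frac12(E_1x,E_1p)$. Hence at $t=0$,
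\begin{equation*}
  \mu_j'=\mu_{1j}, \qquad \mu_{1j}'=-\mu_j \qquad (j>1),
\end{equation*}
while $\mu_1$ and the $\mu_{ij}$ with $1<i<j$ have derivative zero. So in the formula of Lemma~\ref{l:ric}, only the last term can have a nonzero derivative. As $n>0$, condition \eqref{eq:L3} gives
\begin{equation*}
  \sum\nolimits_{j>1}\mu_j\mu_{1j}=0.
\end{equation*}
Take $p=E_2x+q$, with $q$ orthogonal to $x$ and to $E_\z x$. Then $\mu=Z_2$, and the last equation reads $\<q,E_1E_2x\>=0$. Since $E_1E_2x \perp x$, it follows that $E_1E_2x \in E_\z x$. Thus $W$ satisfies the $J^2$-condition. Together with Theorem~\ref{tha:J2} and Section~\ref{s:datri}, this proves the first part of the Theorem.

\smallskip

We now assume the hypothesis of the second part, and identify $W$ with $\bk^k$ as in Section~\ref{s:datri}. By Lemma~\ref{l:ric}, the horizontal and vertical spaces are the sums of the negative and of the positive eigenspaces of the Ricci tensor. They are therefore preserved by all isometries of $M$, and so is the O'Neill tensor. For $x \in \Sigma$ and $U \in x^\perp$, define $\cJ_U \in \so(\sg)$ by
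\begin{equation*}
  \<\cJ_UV,V'\>=-2\<F(V,V')x,U\>.
\end{equation*}
Up to a constant factor, this is the O'Neill tensor.

By \eqref{eq:F} and \eqref{eq:FT}, we have $\cJ_U=0$ for $U \perp \bk x$. For $U=Zx$ with $Z \in \z$, the operator $\cJ_U$ preserves $\sg=\bk \oplus \vg$. It equals $J_Z$ on $\vg$, and on $\bk$ it is determined by
\begin{equation}\label{eq:J}
  (\cJ_UV)\,x=V(Zx).
\end{equation}
Hence $|\cJ_UV|=|Z||V|$ for all $V \in \sg$, and the map $Z \mapsto \cJ_{Zx}$ makes $\sg$ into a Clifford module over $\z$. We denote it by $\sg_x$.

\begin{lemma}\label{l:f}
For a horizontal unit vector $V$ at a point with fibre coordinate $x$, let
\begin{equation*}
  f(V)=\sum\nolimits_{i,j,l}\<\cJ_{U_i}\cJ_{U_j}\cJ_{U_l}V,V\>^2,
\end{equation*}
where the $U_i$ form an orthonormal basis of $x^\perp$. The function $f$ is invariant under the isometries of $M$, and the following holds.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
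  \item \label{it:fless} There is a horizontal unit vector $V$ with $f(V)<m(m-1)$.
  \item \label{it:flim} Along every horizontal unit speed geodesic, $f(\gamma'(t)) \to m(m-1)$ as $t \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ does not depend on the choice of basis, and its invariance follows from that of the O'Neill tensor. Only the vectors $U_i=Z_ix$ contribute to the sum; write $\cJ_i$ for the corresponding operators. The terms with $i=j$ vanish. For $i \ne j$, the sum over $l$ is the squared length of the projection of the unit vector $\cJ_j\cJ_iV$ to $\Span(\cJ_1V,\dots,\cJ_mV)$. Thus $f \le m(m-1)$. Equality holds for $V=\pm H$, because $\bk$ is a submodule of dimension $m+1$. It holds for all $V$ only if $\sg_x$ satisfies the $J^2$-condition.

If $m=7$, then $\dim\sg_x \ge 16$. If $m=3$, then by \eqref{eq:J} the operator $\cJ_{Zx}$ acts on $\bh \subset \sg_x$ as right multiplication by $Z$. For the standard basis of $\Im\bh$ we get $\cJ_1\cJ_2\cJ_3=1$ on $\bh$, whereas $E_1E_2E_3=-1$. So this submodule has the type opposite to $W$. By assumption, $\vg$ contains a submodule of the type of $W$, and so $\sg_x$ is not isotypic. In both cases, assertion~\eqref{it:fless} follows from Theorem~\ref{tha:J2}.

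For assertion~\eqref{it:flim}, we may assume that $\gamma$ starts at $o$. Then $p=0$ and $c=1$. If $\la=0$ and $P=0$, then $\gamma'=\pm H$ for all $t$. Otherwise $|\tau|<1$, and by \eqref{eq:beta},
\begin{equation*}
  e^{-r/2} \ge \cosh\tfrac t2-\tau\sinh\tfrac t2 \to \infty.
\end{equation*}
Now \eqref{eq:energy} gives $r'^{\,2} \to 1$, so the $\sg$-component of $\gamma'$ tends to $\pm H$. As $f$ is a continuous function of $(x,V)$ on the compact product of $\Sigma$ and the unit sphere of $\sg$, the claim follows.
\end{proof}

In a GO space, a function of tangent vectors which is invariant under isometries is constant along geodesics. By Lemma~\ref{l:f}, the space $M$ is not GO. It is not harmonic, because it is not Einstein. It is simply connected and homotopy equivalent to a sphere, so it is not the universal cover of a nilmanifold. Recall that two locally isometric, simply connected homogeneous spaces are isometric, and that the universal cover of a GO space is GO. Hence $M$ is not locally isometric to a space of any of these three kinds.

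\smallskip

Next suppose that $M$ has a quotient of finite volume. Consider the bundle of horizontal unit vectors, with the product of the Riemannian measure of $M$ and the round measure. This measure is invariant under isometries. It is also invariant under the geodesic flow, which covers the geodesic flow of $S$ and moves the spheres $\Sigma$ by isometries. By Poincar\'e's theorem, the recurrent horizontal unit vectors are dense in the quotient. By Lemma~\ref{l:f}\eqref{it:flim}, $f=m(m-1)$ on all of them, which contradicts Lemma~\ref{l:f}\eqref{it:fless}.

\smallskip

Finally, suppose that $M=M_1 \times M_2$ is a Riemannian product. The horizontal and vertical distributions are defined by the Ricci tensor, so each is a product of distributions on the factors. It follows that $\cJ_UV=0$ whenever $U$ and $V$ are tangent to different factors. Each $\cJ_U$ is either zero or invertible, and not all of them are zero. So we may assume that $\cJ_U$ is invertible for some vertical $U$ tangent to $M_1$. Then $M_2$ has no horizontal directions. Hence the fibre is the product of $M_2$ and a manifold tangent to $U$. The fibre is a round sphere of dimension at least $3$, so $M_2$ is a point. Thus $M$ is irreducible, and the Theorem is proved.

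\section{Appendix}
\label{s:app}

We make the density explicit when $k=1$, that is, when the fibre is $S^1$, $S^3$ or $S^7$. Put $\kappa=\frac14+\frac1\ve$ and $\rho=|\mu|=|p|$, so that $c=|V|^2-\frac14\rho^2$ and $y=e^{\kappa\mu}$ at $t=1$. Identify the plane spanned by $1$ and $\mu$ with $\bc$. Then $\Xi$ becomes $\Phi=(C-\frac{\mathrm i}2\sigma\rho)e^{\mathrm i\kappa\rho}$. The determinant in \eqref{eq:omega} is $(\Im\Phi/\rho)^{m-1}$ times the Jacobian of $\Phi$ with respect to $(c,\rho)$. Using $\partial_cC=\frac14\sigma$ and $\omega(0)=1$, we find
\begin{equation}\label{eq:explicit}
  \omega=\ve^m(2\sigma)^{N-1}\Big(C\,\frac{\sin\kappa\rho}\rho-\frac\sigma2\cos\kappa\rho\Big)^{m-1}\Big(\kappa C-\frac\sigma2+\kappa\rho^2\,\partial_c\sigma\Big)
\end{equation}
near the origin. The quadratic term of \eqref{eq:explicit} is $-\frac16\Ric$, in agreement with Lemma~\ref{l:ric}. For $\rho=0$ and $\ve \to 0$ we recover the density $(2\sigma)^{N-1}C^m$ of the Damek--Ricci space.

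The relation with known spaces is as follows.
\begin{itemize}
  \item Let $W=\bh$ and $\vg=\bh^l$, with $J_Z$ the left multiplication by $-Z$. This is the case $k=1$ of \eqref{it:3} which the second part of the Theorem excludes. By \eqref{eq:x} and \eqref{eq:geod}, along a geodesic we have
  \begin{equation*}
    (\xi,\eta,\bar\zeta x)=\big(C-\tfrac12\sigma\mu,\;\sigma V_0,\;\sigma\bar P\big)\,e^{\kappa t\mu}.
  \end{equation*}
  This is the familiar form of the geodesics of the hyperboloid $\SP(l+1,1)/\SP(l+1)$ over $\bh H^{l+1}$, with rescaled fibres. By \eqref{eq:explicit}, the density does not change when $\vg$ is replaced by any other Clifford module of the same dimension. The corresponding fact for the base is the basic observation of \cite{DR}.

  \item Section~\ref{s:datri} does not use the assumption $\vg \ne 0$. For $W=\bo$ and $\vg=0$ we get the octonionic hyperboloid, an $S^7$-bundle over $\br H^8$. Case~\eqref{it:7} extends it to all Damek--Ricci spaces with $7$-dimensional center. The computation never involves more than two independent imaginary octonions, which is why the lack of associativity does no harm.

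  \item For $k=1$ we have $\cJ_U^2=-|U|^2$ for every vertical $U$. So, up to normalization, the fibres form an H-type foliation in the sense of \cite{BGRV}.
\end{itemize}

\end{document}
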